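# Solvable many-body problems of goldfish type with any number of constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We add a rational one-body force, vanishing at infinity, to Calogero's ten-parameter $N$-body model of goldfish type. For every $K\le N$ and generic values of *all ten* parameters, we obtain a model with $K$ poles that is solvable by algebraic operations under $K$ constraints on the initial velocities. We also classify the forces for which the coefficients of the associated polynomial evolve linearly under linear constraints. If there are fewer than $N$ constraints, every pole is simple, its residues are fixed by two nonnegative integers, and finitely many algebraic conditions hold. The bound $N$ is sharp. For fewer than $N/2$ constraints we give a necessary and sufficient criterion. Entirely isochronous models are exhibited for any number of constraints.

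## 1 Introduction and main results

When the coefficients of a polynomial obey linear ODEs, its zeros move nonlinearly but can still be computed. Calogero [1,2] turned this fact into a source of solvable many-body problems. [*Terminology*: *solvable* means solvable by algebraic operations, such as finding eigenvalues of matrices and zeros of polynomials.] The polynomial

$$\psi(z,t)=\prod_{n=1}^N[z-z_n(t)]=z^N+\sum_{m=1}^Nc_m(t)z^{N-m}\tag{1}$$

is required to satisfy $L_0\psi=0$, where

$$L_0=\partial_t^2-b\,\partial_z\partial_t+p\,\partial_z^2-f\,\partial_t+g\,\partial_z+h,\tag{2}$$

$$\begin{gathered}b=a_4+a_5z+a_6z^2,\qquad p=a_7+a_8z+a_9z^2+a_{10}z^3,\qquad f=a_1-(N-1)a_6z,\\ g=a_2+a_3z-2(N-1)a_{10}z^2,\qquad h=-N[a_3+(N-1)(a_9-a_{10}z)].\end{gathered}\tag{3}$$

[*Notation*: $N\ge2$, coordinates and parameters are complex, and dots are time derivatives.] The zeros then obey the case $F=G=0$ of the Newtonian equations

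$$\ddot z_n=[f(z_n)+F(z_n)]\dot z_n+g(z_n)+G(z_n)+\sum_{m\ne n}\frac{2\dot z_n\dot z_m+b(z_n)(\dot z_n+\dot z_m)+2p(z_n)}{z_n-z_m}.\tag{4}$$

Throughout this paper $F$ and $G$ are rational functions that vanish at infinity.

Calogero and Gómez-Ullate [3] found two classes of models (4) with a pole at the origin that are solvable for constrained initial data. The first has two constraints and retains six of the ten parameters. The second has one constraint and retains seven. They traced the first class to an exceptional polynomial subspace of codimension one, attributed a different origin to the second, and left open which other models exist. Their sequel [4] treats a subspace of codimension two.

Exceptional operators $T$ of every codimension have since been constructed [5,6], and those of exceptional orthogonal polynomials are known to be Darboux transforms of classical operators [7]. Applying the method of [3] to $\psi_{tt}+T\psi=0$ gives models with many constraints. These have $a_4=a_5=a_6=a_{10}=0$ and a singular force independent of the velocity. Other extensions of the goldfish use generations of polynomials [8] or multiple zeros [9]. Here we keep all ten parameters and allow any number of constraints up to $N$.

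We first make the kind of solvability precise. A *state* is a point $(c,\dot c)\in\mathbb C^{2N}$. It is *regular* if the $z_n$ are distinct and none is a pole of $F$ or $G$. The model (4) is *linearizable with $K$ constraints* if there is an affine subspace $\Sigma\subset\mathbb C^{2N}$ of codimension $K$ with two properties:

- $\Sigma$ contains regular states;
- at these states, the vector field defined by (4) equals an affine vector field tangent to $\Sigma$.

For initial data in $\Sigma$ such a model is solvable. Both classes of [3] are of this kind.

**Theorem 1.** *Let $1\le K\le N$. Suppose that distinct points $w_1,\dots,w_K$ and numbers $u_j\ne0$, $v_j$, $\mu_j$ satisfy*

$$u_j+v_j=b(w_j),\qquad u_jv_j=p(w_j),\tag{5a}$$

$$X_j:=g(w_j)-v_jf(w_j)-(u_j-v_j)\mu_j+\sum_{i\ne j}u_i\frac{v_j-v_i}{w_j-w_i}=0,\tag{5b}$$

$$Y_j:=\mu_j^2-f(w_j)\mu_j+h(w_j)+\sum_{i\ne j}u_i\frac{\mu_j-\mu_i}{w_j-w_i}=0.\tag{5c}$$

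*Then the model (4) with*

$$F(z)\dot z+G(z)=-\sum_{j=1}^Ku_j\frac{\dot z+v_j}{z-w_j}\tag{6}$$

*is linearizable with the $K$ constraints*

$$\sum_{n=1}^N\frac{\dot z_n+v_j}{z_n-w_j}=\mu_j,\qquad j=1,\dots,K.\tag{7}$$

*The initial positions may be any $N$ distinct points other than the $w_j$.*

The system (5) has as many equations as unknowns. Our main existence result is that it can be solved without imposing any relation on the parameters.

**Theorem 2.** *For every $N\ge2$ and $1\le K\le N$ there is a nonzero polynomial $D_{N,K}(a_1,\dots,a_{10})$ such that, whenever $D_{N,K}\ne0$, the system (5) has a solution with distinct $w_j$ and with $u_jv_j(u_j-v_j)\ne0$ for all $j$.*

To state the classification, consider forces with simple poles,

$$F=-\sum_j\frac{\alpha_j}{z-w_j},\qquad G=\sum_j\frac{\beta_j}{z-w_j},\qquad(\alpha_j,\beta_j)\ne(0,0).\tag{8}$$

Given further numbers $\gamma_j$, put

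$$L=L_0+\sum_j\frac{\alpha_j\partial_t+\beta_j\partial_z+\gamma_j}{z-w_j}.\tag{9}$$

Fix a pole $w$, drop its index, and expand $\psi=\sum_m\psi_m(t)(z-w)^m$. The residue of $L\psi$ at $w$ is

$$C_1=\alpha\dot\psi_0+\beta\psi_1+\gamma\psi_0 .$$

The remaining Laurent coefficients of the equation $L\psi=0$ express each $\ddot\psi_m$ linearly through finitely many $\psi_i,\dot\psi_i$. Let $\delta$ be the resulting time derivative on linear forms in the independent symbols $\psi_i,\dot\psi_i$, and set $C_{m+1}=\delta C_m$.

We call the pole *admissible of type $(r,s)$*, where $r,s\ge0$ are integers and $k=r+s\ge1$, if

$$\alpha=ru+sv,\qquad\beta=-kuv,\qquad\text{with }u+v=b(w),\quad uv=p(w),\tag{10}$$

and one of the following holds:

**(a)** $uv\neq0$ and $C_{k+1}\in\operatorname{span}(C_1,\dots,C_k)$;

**(b)** $v=s=0$, the form $C_{k+1}$ does not contain $\psi_k$, and $\psi_0\notin\operatorname{span}(C_1,\dots,C_{2k})$.

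These are finitely many algebraic conditions. An admissible pole exerts the force

$$-\frac{ru(\dot z+v)+sv(\dot z+u)}{z-w}.$$

Let $d$ be the dimension of the span of all its forms $C_m$. We shall see that $d=k$ in case (a), and $k\le d<2k$ in case (b).

**Theorem 3.** *(i) If (4) is linearizable with fewer than $N$ constraints, then $F,G$ have the form (8), and there are numbers $\gamma_j$ for which every pole is admissible.*

*(ii) Let $N>2K$. Then (4) is linearizable with at most $K$ constraints if and only if $F,G$ have the form (8) and, for some $\gamma_j$, every pole is admissible and $\sum_jd_j\le K$.*

*Remark.* The bound in (i) is sharp. Take $N$ even, $a_7=1$, all other $a_i=0$, $F=0$ and $G=\beta/z$. The equation $\psi_{tt}+\psi_{zz}+\beta\psi_z/z=0$ preserves even polynomials. So this model is linearizable with $N$ constraints for every $\beta$, whereas (10) forces $\beta$ to be an integer.

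The two classes of [3] thus have a common origin. Each has a single pole, of type $(1,1)$ in the first class and of type $(1,0)$ in the second.

Conditions like (a) are familiar as trivial-monodromy conditions for Schrödinger operators [10], exceptional operators [7] and first-order systems [11]. The idea of counting local conditions at a pole comes from the theory of exceptional subspaces [5,7]. The proof of Theorem 2 adapts Stieltjes' electrostatic argument [12, §6.7].

Section 2 contains the proofs. Section 3 gives explicit models, including one of every type $(r,s)$, and Section 4 gives their isochronous versions. Section 5 lists what remains open. Two computations are deferred to the Appendices.

## 2 Proofs

### 2.1 The linear flow

At a simple zero $z_n$ of (1) one has the standard identities [2]

$$\psi_t=-\dot z_n\psi_z,\qquad \psi_{zz}=\psi_z\sum_{m\ne n}\frac2{z_n-z_m},\qquad\psi_{zt}=-\psi_z\sum_{m\ne n}\frac{\dot z_n+\dot z_m}{z_n-z_m},$$

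$$\psi_{tt}=\psi_z\Big(-\ddot z_n+\sum_{m\ne n}\frac{2\dot z_n\dot z_m}{z_n-z_m}\Big).$$

Hence, at a regular state, (4) is equivalent to

$$(L_0-F\partial_t+G\partial_z)\psi\,\big|_{z=z_n}=0,\qquad n=1,\dots,N.\tag{11}$$

Let $\mathcal P_n$ be the space of polynomials of degree at most $n$, and let $\mathcal V=\mathcal P_N\oplus\mathcal P_{N-1}$. States are the pairs $y=(\psi,\psi_t)\in\mathcal V$ with $\psi$ monic of degree $N$. By (3), $b\partial_z+f$ preserves $\mathcal P_{N-1}$, and $p\partial_z^2+g\partial_z+h$ maps $\mathcal P_N$ into $\mathcal P_{N-1}$. Therefore the equation

$$L\psi=\sum_j\frac{C_1^{(j)}}{z-w_j},\tag{12}$$

whose poles cancel, is a linear system $\dot y=\mathcal My$ on $\mathcal V$ with constant coefficients. It preserves the coefficient of $z^N$. If all the residues $C_1^{(j)}$ vanish along a solution, then $L\psi=0$, and by (11) the zeros obey (4).

The pole terms of (12) lower the degree in $z$. So when $a_6=a_{10}=0$ the system is triangular, and the characteristic polynomial of $\mathcal M$ is

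$$\lambda\prod_{m=1}^N\Big\{\lambda^2-[a_1+(N-m)a_5]\lambda-m[a_3+(2N-1-m)a_9]\Big\}.\tag{13}$$

### 2.2 Proof of Theorem 1

Take $(\alpha_j,\beta_j,\gamma_j)=u_j(1,-v_j,-\mu_j)$, and put

$$\Phi_j=\psi_t-v_j\psi_z-\mu_j\psi,\qquad\Gamma_j=\Phi_j|_{z=w_j}.$$

At a regular state, $\Gamma_j=0$ is the constraint (7). Equation (12) reads

$$L_0\psi+\sum_iu_i\frac{\Phi_i-\Gamma_i}{z-w_i}=0.$$

We evaluate it at $z=w_j$, where the term $i=j$ becomes $u_j\partial_z\Phi_j$. By (5a), at that point

$$L_0\psi+u_j\partial_z\Phi_j=\dot\Gamma_j+(\mu_j-f)\psi_t+(g-u_j\mu_j)\psi_z+h\psi .$$

At the same point,

$$\psi_t=\Gamma_j+v_j\psi_z+\mu_j\psi,\qquad \Phi_i=\Gamma_j+(v_j-v_i)\psi_z+(\mu_j-\mu_i)\psi.$$

Substitution gives

$$\dot\Gamma_j=(\Lambda\Gamma)_j-X_j\,\psi_z(w_j)-Y_j\,\psi(w_j),\tag{14}$$

where $\Lambda$ is the $K\times K$ matrix defined by

$$(\Lambda\xi)_j=[f(w_j)-\mu_j]\xi_j-\sum_{i\ne j}u_i\frac{\xi_j-\xi_i}{w_j-w_i}.\tag{15}$$

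Under (5) we get $\dot\Gamma=\Lambda\Gamma$, so the linear flow preserves the set $\Gamma=0$.

For a given $\psi$, the conditions $\Gamma_j=0$ prescribe the values of $\psi_t\in\mathcal P_{N-1}$ at $K\le N$ distinct points. They are therefore independent, and they can be met for every $\psi$. ∎

### 2.3 Proof of Theorem 2

We construct a nondegenerate solution of (5) at one parameter value and then deform it. Choose $a_1=2N+1$, $a_3=-2$, $a_7=-1$ and all other $a_i=0$, so that

$$b=0,\qquad p=-1,\qquad f=2N+1,\qquad g=-2z,\qquad h=2N.$$

Set $u_j=-v_j=(-1)^j$ and $\mu_j=1$. Then (5a) and (5c) hold for all distinct $w_j$. Moreover

$$X_j=-2w_j+(2N-1)(-1)^j+\sum_{i:\ i-j\text{ odd}}\frac2{w_j-w_i}=-\frac{\partial W}{\partial w_j},$$

where

$$W=\sum_j\big[w_j^2-(2N-1)(-1)^jw_j\big]-2\sum_{\substack{i<j\\ j-i\text{ odd}}}\log(w_j-w_i).$$

On the real chamber $w_1<\dots<w_K$, the Hessian of $W$ is positive definite. The function $W$ tends to $+\infty$ at infinity. It also does so at the walls, because consecutive indices have opposite parity. So $W$ has a minimum inside the chamber, and this minimum solves (5).

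Next we show that $1$ is not an eigenvalue of $\Lambda$ at this solution. The polynomial (13) is now

$$\lambda\prod_{m=1}^N[\lambda^2-(2N+1)\lambda+2m].$$

Only the factor $m=N$ vanishes at $\lambda=1$, and its other root is $2N$. Thus $1$ is an algebraically simple eigenvalue of $\mathcal M$. The corresponding solution is $\psi=e^t$, for which every $\Phi_j$ vanishes, so the eigenvector lies in $\ker\Gamma$. The map $\Gamma:\mathcal V\to\mathbb C^K$ is onto, and $\Gamma\mathcal M=\Lambda\Gamma$ by (14). Hence $\Lambda$ is the operator induced by $\mathcal M$ on $\mathcal V/\ker\Gamma$, and $I-\Lambda$ is invertible.

Now let $(du,dv,d\mu,dw)$ lie in the kernel of the Jacobian of (5).

1. Since $b,p$ are constant and $u_j\ne v_j$, equation (5a) gives $du=dv=0$.
2. Since $f,h$ are constant and all $\mu_j=1$, equation (5c) gives $(I-\Lambda)\,d\mu=0$. Hence $d\mu=0$.
3. Equation (5b) then gives $(\operatorname{Hess}W)\,dw=0$. Hence $dw=0$.

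By the implicit function theorem, (5) has a solution with the required properties for all $a$ in a nonempty open subset of $\mathbb C^{10}$. The set of all $a$ admitting such a solution is the projection of a constructible set, so it is constructible by Chevalley's theorem. A constructible set with nonempty Euclidean interior contains the complement of a hypersurface. ∎

### 2.4 The constraints at one pole

Consider any pole $w$ of (9), and write $b_0=b(w)$, $p_0=p(w)$. Give $\psi_i$ the weight $i$ and $\dot\psi_i$ the weight $i+1$. Let $J_m$ be the space of linear forms in symbols of weight at most $m$, with $J_{-1}=0$. A form in $J_m\setminus J_{m-1}$ has *exact weight* $m$. Note that $J_N$ is the dual space of $\mathcal V$.

For $m\ge1$, the coefficient of $(z-w)^{m-1}$ in $L\psi=0$ gives

$$\ddot\psi_{m-1}\equiv(mb_0-\alpha)\dot\psi_m-(m+1)(\beta+mp_0)\psi_{m+1}\pmod{J_m}.$$

If a form is congruent to $A\dot\psi_{m-1}+B\psi_m$ modulo $J_{m-1}$, call $(A,B)$ its leading part in weight $m$. Then $\delta$ acts on leading parts by

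$$T_m(A,B)=\big((mb_0-\alpha)A+B,\ -(m+1)(\beta+mp_0)A\big).\tag{16}$$

Let $(A_m,B_m)$ be the leading part of $C_m$ in weight $m$, so that $(A_1,B_1)=(\alpha,\beta)$. Let $u+v=b_0$ and $uv=p_0$. Appendix A shows that

$$\beta=-kp_0\quad\Longrightarrow\quad B_{k+1}=0,\qquad A_{k+1}=(-1)^k\prod_{r+s=k}(\alpha-ru-sv).\tag{17}$$

Suppose now that the pole is admissible.

In case (a), $T_m$ is invertible for $m\ne k$. So $C_1,\dots,C_k$ have exact weights $1,\dots,k$, and $d=k$.

In case (b), $\beta=p_0=0$ and $\alpha=kb_0\ne0$. By (16), $C_1,\dots,C_k$ again have exact weights $1,\dots,k$, and $C_{k+1}\in J_k$. The space $J_{k-1}+\mathbb CC_k$ consists of the forms in $J_k$ that do not contain $\psi_k$. It has dimension $2k$, and it is $\delta$-invariant by (16) and (b). Thus $C_1,\dots,C_{2k}$ span all the $C_m$, and $k\le d<2k$.

In both cases, the span of the $C_m$ lies in $J_k$ and does not contain $\psi_0$.

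### 2.5 Proof of Theorem 3

**Part (i).** Let $S\subset\mathcal V$ be the linear span of $\Sigma$. Its codimension is less than $N$, so $\dim S\ge N+2$. The affine vector field on $\Sigma$ extends to a linear map $\mathcal E:S\to S$ of the form $(\psi,\phi)\mapsto(\phi,\chi)$, with $\chi\in\mathcal P_{N-1}$.

*Step 1: the flow comes from a linear PDE.* For $y=(\psi,\phi)\in S$ define the rational function

$$R_y=\chi-b\phi'+p\psi''-(f+F)\phi+(g+G)\psi'+h\psi .$$

It depends linearly on $y$ and is $O(z^{N-1})$ at infinity. By (11), it vanishes at the zeros of $\psi$ whenever $y$ is a nonzero multiple of a regular state.

Fix a regular state $y\in\Sigma$, and take $\tilde y\in S$ with $\tilde\psi\notin\mathbb C\psi$. Such $\tilde y$ span $S$, because $\dim S>N+1$. For all but finitely many $\tau$, the vector $y+\tau\tilde y$ is a nonzero multiple of a regular state. For generic $z$ we may therefore choose $\tau=-\psi(z)/\tilde\psi(z)$, which makes $z$ a zero of $\psi+\tau\tilde\psi$. This gives $R_y\tilde\psi=R_{\tilde y}\psi$.

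Put $H=-R_y/\psi$. Then, on all of $S$,

$$\chi=\mathcal A\phi-\mathcal B\psi,\qquad\mathcal A=b\partial_z+f+F,\qquad\mathcal B=p\partial_z^2+(g+G)\partial_z+h+H.\tag{18}$$

The function $H$ vanishes at infinity. Since $y$ is regular, $H$ has poles only where $F$ or $G$ has one, and of order at most the larger of their orders.

*Step 2: the poles are simple.* This is proved in Appendix B. Consequently (8) holds, $H=\sum_j\gamma_j/(z-w_j)$, and every trajectory in $S$ solves $L\psi=0$.

Fix a pole. Then $C_1$ vanishes on $S$, and if a form vanishes on $S$, so does its image under $\delta$. The form $\psi_0$ does not vanish on $S$, since $S$ contains a regular state. Finally, because $S$ has codimension less than $N$,

$$\text{there are no }N\text{ forms, of exact weights }1,\dots,N,\text{ that all vanish on }S.\tag{19}$$

*Step 3: the residues.* By (19) there is a least $k\ge1$ with $A_{k+1}=B_{k+1}=0$. Here $A_k\ne0$, since otherwise $A_{k+1}=B_k\ne0$. Hence $\beta=-kp_0$ by (16), and (17) gives (10).

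*Step 4: the remaining conditions.* Suppose first that $p_0\ne0$, and that (a) fails. Subtract multiples of $C_k,\dots,C_1$ from $C_{k+1}$ for as long as this lowers the weight. We obtain a nonzero form $Q$ that vanishes on $S$ and has some exact weight $m\le k$. We have $m\ge1$, since $\psi_0$ does not vanish on $S$. By construction, the leading part of $Q$ is not proportional to that of $C_m$.

Each $T_i$ with $i\ne k$ is invertible, and $\ker T_k$ is spanned by $(A_k,B_k)$. Thus $\delta^iQ$ has exact weight $m+i$ for every $i$. The forms $C_1,\dots,C_{m-1},Q,\delta Q,\dots$ contradict (19). So (a) holds.

Suppose next that $p_0=0$. Then $\beta=0$, all $B_m$ vanish, and $A_{m+1}=(mb_0-\alpha)A_m$. Hence $\alpha=kb_0\ne0$, and we may take $v=s=0$. If $C_{k+1}\in J_k$ contained $\psi_k$, then by (16) the form $\delta^iC_{k+1}$ would have exact weight $k+i$ for every $i$. This again contradicts (19). Also $\psi_0$ is not in the span of the $C_m$, since these vanish on $S$. So (b) holds, and (i) is proved.

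**Part (ii), necessity.** Part (i) applies. Suppose that $\sum_jd_j>K$, and choose integers $0\le e_j\le d_j$ with $\sum_je_j=K+1$. The forms $C_1^{(j)},\dots,C_{e_j}^{(j)}$ lie in $J_{e_j}$. They are independent, because once one $C_m$ lies in the span of its predecessors, so do all later ones.

Now $\sum_{e_j>0}(e_j+1)\le2K+2\le N+1$. By Hermite interpolation, these $K+1$ forms are independent on $\mathcal V$. They all vanish on $S$, whose codimension is at most $K$, a contradiction.

**Part (ii), sufficiency.** Near $w_j$, equation (12) differs from the equations defining $\delta$ only by the terms $C_1^{(i)}/(z-w_i)$ with $i\ne j$. So along the linear flow,

$$\frac{d}{dt}C_m^{(j)}=C_{m+1}^{(j)}+\text{a linear combination of the }C_1^{(i)}.$$

The set $\Sigma$ of states at which all $C_m^{(j)}$ vanish is therefore invariant, and on it $L\psi=0$.

The polynomial $\Pi=\prod_j(z-w_j)^{k_j+1}$ has degree at most $2K<N$. Hence the symbols of weight at most $k_j$ at the different poles $w_j$ can be prescribed independently. By Section 2.4, $\Sigma$ has codimension $\sum_jd_j$ and contains a state $(\psi,\phi)$ with all $\psi(w_j)\ne0$. The states $(\psi+\tau\Pi,\phi)$ also lie in $\Sigma$. They are regular for generic $\tau$, because $\psi$ and $\Pi$ are coprime. ∎

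## 3 Explicit models and their behavior

**One constraint.** For $K=1$ and $u\ne v$, equation (5b) gives $\mu=(g-vf)/(u-v)$, evaluated at $w$. Equation (5c) then says that $w$ is a zero of

$$g^2-bfg+pf^2+(b^2-4p)h=(N-1)a_6^2a_{10}z^5+\cdots .$$

Each zero at which $p(b^2-4p)\ne0$ yields two models, exchanged by $u\leftrightarrow v$.

The second class of [3] is the solution $w=v=\mu=0$, $u=a_4$. For it, (5) reduces to the restrictions $a_7=a_2=a_3+(N-1)a_9=0$ found there. [The arXiv version of [3] prints the force $B_4\dot z_n/z_n$ with a plus sign. The linear system given there for the $c_m$ corresponds to the minus sign, as in (6).]

**Poles at arbitrary positions.** Take any polynomials $U=U_0+U_1z+U_2z^2$ and $V=V_0+V_1z$, any $a_1$, and any $K\le N$ distinct points with $U(w_j)\ne0$. Put $\mu=-NV_1$ and

$$b=U+V,\qquad p=UV,\qquad g=Vf+\mu(U-V)+V_1\Big[U-\sum_iU(w_i)\Big].\tag{20}$$

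The coefficient of $z^2$ in $g$ is $-2(N-1)U_2V_1$, as (3) requires. The coefficient of $z$ is $a_3=V_1(a_1+NV_1)-(N-1)a_9$, which gives $h=\mu(f-\mu)$. Hence (5) holds with

$$u_j=U(w_j),\qquad v_j=V(w_j),\qquad\mu_j=\mu.$$

This is an explicit solvable class with $K$ constraints and $K+6$ free parameters.

**Every type occurs.** Let $b=u+v$ and $p=uv\ne0$ be constant, and let $f=g=h=0$. Place one pole at the origin, with residues (10) and $\gamma=0$. All terms of $L$ then have the same weight, so each $C_m$ equals its leading part. By (17), $C_{k+1}=0$. Thus the pole is admissible for every $(r,s)$, and the model is linearizable with $k=r+s$ constraints when $N>2k$. The same holds when $v=s=0$ and $u\neq0$.

**A case with no constraint.** Suppose that

$$b(w)=2u\ne0,\qquad p(w)=u^2,\qquad g(w)=uf(w),$$

and add the force $-u(\dot z+u)/(z-w)$. For an *arbitrary* regular motion define

$$\mu(t)=\sum_n\frac{\dot z_n+u}{z_n-w}.$$

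Then $L_0\psi+u[\psi_t-u\psi_z-\mu(t)\psi]/(z-w)$ is a polynomial of degree less than $N$. By (11) it vanishes at all $z_n$, so it is zero. Repeat the derivation of (14), now with $\Gamma=X=0$ and an extra term $\dot\mu\,\psi$. The result is

$$\dot\mu=-\mu^2+f(w)\mu-h(w).$$

This Riccati equation has elementary solutions, so the $c_m$ obey a linear system with known coefficients. If $a_6=a_{10}=0$, that system is triangular with constant diagonal. The model is then solvable by quadratures for all regular initial data.

## 4 Isochronous versions of the solvable models

As in [3], a constrained model is *entirely isochronous* if all its nonsingular constrained motions have a common period. It suffices that $\psi$ always have a fixed period $T$. The particles are then permuted after time $T$, and every motion has period $N!\,T$.

In the class (20), take $U_2=0$. The roots of (13) are then

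$$0,\qquad-mV_1,\qquad a_1+NV_1+(N-m)U_1\qquad(m=1,\dots,N).$$

Choose $\omega>0$ and positive integers $n_1,n_2,n_3$, and set

$$V_1=\mathrm in_1\omega,\qquad U_1=\mathrm in_2\omega,\qquad a_1=\mathrm i(n_3-Nn_1)\omega .$$

The $2N+1$ eigenvalues of $\mathcal M$ are now distinct integer multiples of $\mathrm i\omega$, so $\exp(2\pi\mathcal M/\omega)=I$. The model is entirely isochronous for every $K\le N$, with $U_0$, $V_0$ and the $K$ pole positions still free.

For the one-pole models of type $(r,s)$, (13) shows that $\mathcal M$ is nilpotent, so the $c_m$ are polynomials in time. Write their solutions as $\zeta_n(\tau)$ and apply Calogero's change of variables [13],

$$z_n(t)=e^{-\mathrm i\omega t}\zeta_n(\tau),\qquad\tau=\frac{e^{\mathrm i\omega t}-1}{\mathrm i\omega}.$$

With $\eta_n=\dot z_n+\mathrm i\omega z_n$, the equations become

$$\ddot z_n=-\mathrm i\omega\dot z_n-\frac{ru(\eta_n+v)+sv(\eta_n+u)}{z_n}+\sum_{m\ne n}\frac{2\eta_n\eta_m+(u+v)(\eta_n+\eta_m)+2uv}{z_n-z_m}.$$

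Impose the $r+s$ constraints on the initial data $z_n(0),\eta_n(0)$. The coefficients of $\prod_n(z-z_n)$ are then Laurent polynomials in $e^{\mathrm i\omega t}$, so this model is entirely isochronous. The two models obtained in [3] by this change of variables correspond to $r=s=1$, $v=-u$, and to $r=1$, $s=v=0$.

## 5 Outlook

Theorem 2 shows that (5) has solutions, but their number as a function of $K$ remains to be found. Theorem 3 covers the two-body forces in (4), added forces that vanish at infinity, and linearization in the coefficients $c_m$. It does not address other mechanisms of solvability, or models that need $N$ or more constraints.

## Appendix A

We prove (17). The vanishing of $B_{k+1}$ is immediate from (16). Put $P_0=1$ and $P_m=(-1)^{m-1}A_m$. With $\beta=-kp_0$, (16) gives $P_1=\alpha$ and

$$P_{m+1}=(\alpha-mb_0)P_m+m(k-m+1)p_0P_{m-1}.$$

This is the recursion for a tridiagonal determinant of the classical Sylvester–Kac kind. To evaluate it, consider the operator $\mathcal J=kx-(x-u)(x-v)\partial_x$ on $\mathcal P_k$. It acts by

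$$\mathcal Jx^m=(k-m)x^{m+1}+mb_0x^m-mp_0x^{m-1}.$$

The leading principal minors of $\alpha-\mathcal J$ satisfy the same recursion, so $P_{k+1}=\det(\alpha-\mathcal J)$.

For $r+s=k$, the polynomial $(x-u)^s(x-v)^r$ is an eigenvector of $\mathcal J$ with eigenvalue $ru+sv$. When $u\ne v$ these $k+1$ eigenvalues are distinct, which proves (17). The case $u=v$ follows by continuity.

## Appendix B

We show that (18) and $\dim S\ge N+2$ exclude multiple poles. Let $F$ and $G$ have pole orders $\ell_F,\ell_G\ge0$ at $w$, and suppose that $\max(\ell_F,\ell_G)\ge2$. Write $\operatorname{ord}$ for the order of vanishing at $w$, with $\operatorname{ord}0=\infty$.

*Case $2\ell_F>\ell_G+1$.* Here $\ell_F\ge2$. The operator $\mathcal A$ lowers the order by exactly $\ell_F$, and $\mathcal B$ lowers it by less than $2\ell_F$.

Since $\dim S>N+1$, the space $S$ contains a vector $(0,\phi)$ with $\phi\ne0$. Iterating $\mathcal E$ produces polynomials

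$$q_0=0,\qquad q_1=\phi,\qquad q_{i+1}=\mathcal Aq_i-\mathcal Bq_{i-1}.$$

By induction, $\operatorname{ord}q_{i+1}=\operatorname{ord}q_i-\ell_F$ for all $i\ge1$. This is impossible for polynomials.

*Case $2\ell_F\le\ell_G+1$.* Here $\ell_G\ge2$ and $\ell_F\le\ell_G$. Put $\sigma=(\ell_G+1)/2>1$. The operator $\mathcal A$ lowers the order by at most $\sigma$. The operator $\mathcal B$ lowers every positive order by exactly $2\sigma$, because its term $G\partial_z$ dominates.

For $y=(\psi,\phi)\in S$ define

$$\nu(y)=\min(\operatorname{ord}\psi,\ \operatorname{ord}\phi+\sigma)\ge0 .$$

If $0<\nu(y)<\infty$, then $\nu(\mathcal Ey)=\nu(y)-\sigma$. The inequality $\ge$ follows from the bounds just stated. Equality is clear if $\operatorname{ord}\phi=\nu(y)-\sigma$. Otherwise $\operatorname{ord}\psi=\nu(y)$, so $\mathcal B\psi$ has order exactly $\nu(y)-2\sigma$, while $\mathcal A\phi$ has higher order.

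It follows that every nonzero $y\in S$ has $\nu(y)=i\sigma$ for some integer $i\ge0$, and that the first component of $\mathcal E^iy$ does not vanish at $w$. Since $\nu(y)\le N-1+\sigma$, we have $i\le N$.

So the $N+1$ linear forms that evaluate the first component of $\mathcal E^iy$ at $w$, for $i=0,\dots,N$, have no common zero in $S\setminus\{0\}$. This gives $\dim S\le N+1$, a contradiction.
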